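\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Pru}[2]{\mathbb{P}_{#1}\!\left[#2\right]}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Exu}[2]{\mathbb{E}_{#1}\!\left[#2\right]}
\newcommand{\tcov}{t_{\mathsf{cov}}}
\newcommand{\taucov}{\tau_{\mathsf{cov}}}

\title{\textbf{Lower Bounds for Multiple Random Walks:\\ Chasing One Target at a Time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent random walks can share the task of exploring a graph, but there is a limit to what
they can save. Rivera, Sauerwald and Sylvester proved that $k$ walks started from the stationary
distribution need expected time $\Omega((n/k)\log n)$ to cover any $n$-vertex graph, for all $k$
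up to a constant times $n\log n$. Their argument couples the walks to an auxiliary Markov chain
and then invokes a theorem of Aldous.

First, we give a short direct proof of this bound. It consists of one telescoping sum and one
eigenvalue estimate, and it uses no coupling, no concentration inequality and no earlier result
on cover times. It applies to all reversible chains and gives the constant $1/88$. Secondly, we
show that the same argument works when all $k$ walks start from a single arbitrary vertex, which
settles a problem left open by those authors.
\end{abstract}

\section{Introduction}

The cover time of a graph is the expected number of steps a random walk takes to see every
vertex. On the complete graph with $n$ vertices this is the coupon collector's problem, whose
answer is about $n\log n$. No graph is substantially faster: Aldous~\cite{Aldous} proved a lower
bound of order $n\log n$ for a stationary start, and Feige~\cite{Feige} obtained the sharp bound
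$(1-o(1))n\log n$.

Covering by $k$ independent walks was studied by Broder, Karlin, Raghavan and Upfal~\cite{BKRU}
for stationary starts, and by Alon, Avin, Kouck\'y, Kozma, Lotker and Tuttle~\cite{Alon} for a
common start. Here the coupon collector suggests a lower bound of order $(n/k)\log n$. Els\"asser
and Sauerwald~\cite{ES} confirmed this for $k\geq n^{\varepsilon}$, and also under conditions on
the mixing time. Rivera, Sauerwald and Sylvester~\cite[Theorem 3.6]{RSS} then proved it for
stationary walks on every graph and all $1\leq k\leq cn\log n$. That unconditional theorem is the
subject of this paper. In related work, Hermon and Sousi~\cite{HS} showed that $k$ stationary
walks cover in time $O(\tcov/k)$, where $\tcov$ is the cover time of one walk, with a matching
lower bound when $k$ is at most $\tcov$ divided by the relaxation time.

\subsection{Our Contribution}

Write $\tcov^{(k)}(\mu)$ for the expected cover time of $k$ walks whose start vertices are drawn
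independently from $\mu$, and $\pi$ for the stationary distribution.
\begin{itemize}
\item In Section~\ref{sec:stat} we prove, from first principles, that every irreducible
reversible chain on $n$ states satisfies
\[
\tcov^{(k)}(\pi)\geq c\cdot\frac{n\log n}{k}\qquad\text{for all }1\leq k\leq c\cdot n\log n,
\]
with $c=1/88$. This contains the theorem of~\cite{RSS} for both lazy and non-lazy walks. The
(unoptimised) constant reported there is $2\cdot10^{-11}$.
\item In Section~\ref{sec:any} we show that, on graphs, $\pi$ may be replaced by any distribution
at the price of a smaller constant. A point mass gives the bound for walks with a common start
vertex, which was posed as an open problem in~\cite[Section 6]{RSS}.
\end{itemize}

\subsection{Novelty of Our Techniques}

The proof in~\cite{RSS} attaches a weighted dominating vertex to the graph, so that a single walk
is reset to stationarity at geometric times. It verifies the hypotheses of the main theorem
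of~\cite{Aldous} for this new chain, converts the resulting bound on the mean into a bound on a
probability, and returns to $k$ walks through a coupling and two Chernoff bounds. The factor
$\log n$ comes entirely from Aldous's theorem.

We work with the original walks instead. We shuffle a set of vertices, and let the walks, one
after another, chase the first vertex in the list that is still unvisited. Progress is measured
by a discounted Green function between the walker and its target, which drops whenever a target
is caught. A stationary walk with $T$ positions produces an expected total drop of $O(T)$.
Covering takes about $\log n$ catches, which cost $\Omega(n)$ each on average. Hence covering
with constant probability requires $kT=\Omega(n\log n)$.

Several ingredients have clear ancestors. The random list, and the harmonic number it produces,
are due to Matthews~\cite{Matthews}. The closest earlier argument is that of Kahn, Kim, Lov\'asz
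and Vu~\cite[Sections 3 and 4]{KKLV}, who used reversibility to replace the hitting times in
Matthews' bound by commute times. Lemma~\ref{lem:green}(ii) below is a discounted analogue of
that step. Their bound concerns the mean cover time of one chain, so although it could stand in
for Aldous's theorem, a reduction from $k$ walks to one would still be needed. It is used in just
this way for binary trees and tori in~\cite[Section 5.2]{RSS}. Our discount factor was suggested
by the geometric resets of~\cite{RSS}. The new point is that the drops of the discounted Green
function are non-negative and can be bounded for each fixed-length walk separately. The
contributions of the $k$ walks then simply add up, and no reduction is required.

\section{Notation \& Preliminaries}\label{sec:prelim}

Let $P$ be an irreducible transition matrix on a set $V$ of size $n\geq2$, reversible with
respect to its stationary distribution $\pi$. The main example is the lazy or non-lazy simple
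random walk on a connected graph, where $\pi(v)$ is proportional to the degree $d(v)$. Under
$\mathbb{P}_{\mu^k}$, the walks $X^{(1)},\dots,X^{(k)}$ are independent chains with transition
matrix $P$ and initial distribution $\mu$. We set
\[
\taucov^{(k)}=\min\bigl\{t\geq0:\{X^{(i)}_s:1\leq i\leq k,\ 0\leq s\leq t\}=V\bigr\},
\qquad \tcov^{(k)}(\mu)=\Exu{\mu^k}{\taucov^{(k)}}.
\]
The first time $t\geq 0$ at which a single walk is at $u$ is denoted $\tau_u$. Logarithms are
natural unless a base is shown, and $H_j=1+\frac12+\dots+\frac1j\geq\log(j+1)$.

Given an integer $T\geq1$, put $q=1-1/T$. With the convention $0^0=1$ we have $q^t\geq1/e$ for
$0\leq t<T$. The \emph{discounted Green function} is
\[
g(u,v)=\sum_{t=0}^{\infty}q^t\,\frac{P^t_{u,v}}{\pi(v)}.
\]
It is non-negative, and it is symmetric by reversibility. Stationarity and a first-step
decomposition give, respectively,
\begin{align}
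\sum_{u\in V}\pi(u)\,g(u,v)&=T &&\text{for all }v,\label{eq:mass}\\
q\sum_{w\in V}P_{u,w}\,g(w,v)&=g(u,v) &&\text{for all }u\neq v.\label{eq:harm}
\end{align}
We use a symbol $\partial\notin V$ to mark the end of a list, and set $g(u,\partial)=0$ for all
$u\in V$. Then \eqref{eq:harm} also holds for $v=\partial$.

\section{Covering from Stationarity}\label{sec:stat}

The statements are collected in Section~\ref{sec:statements}, and their proofs follow in
Section~\ref{sec:proofs}.

\subsection{Lower Bounds}\label{sec:statements}

Our main result is the theorem of~\cite{RSS}, together with an estimate for the lower tail.

\begin{theorem}\label{thm:main}
For any irreducible reversible chain on $n\geq2$ states and any integers $k,T\geq1$,
\[
\Pru{\pi^k}{\taucov^{(k)}<T}\leq\frac{22\,kT}{n\log n}.
\]
Consequently, if $1\leq k\leq\frac{1}{88}\,n\log n$, then
\[
\tcov^{(k)}(\pi)\geq\frac{1}{88}\cdot\frac{n}{k}\cdot\log n.
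\]
\end{theorem}

When a walk catches its target $u$ and the target moves to $v$, the Green function drops by
$g(u,u)-g(u,v)$. A single drop may be tiny. The next lemma shows that it is never negative, and
that the drops along a complete sequence of targets are large in total.

\begin{lemma}\label{lem:green}
The discounted Green function has the following properties.
\begin{enumerate}[(i)]
\item $g(u,v)\leq g(u,u)$ for all $u\in V$ and $v\in V\cup\{\partial\}$.
\item If $u_1,\dots,u_r\in V$ are distinct and $u_{r+1}=\partial$, then
\[
\sum_{j=1}^{r}\bigl(g(u_j,u_j)-g(u_j,u_{j+1})\bigr)\geq\sum_{j=1}^{r}\frac{1}{2\pi(u_j)}.
\]
\end{enumerate}
\end{lemma}

The chase itself yields the following inequality. We state it for a general initial
distribution, since the proof is no longer.

\begin{proposition}\label{prop:chase}
Let $k,T\geq1$ be integers, $\mu$ a distribution on $V$, and $S\subseteq V$ non-empty. Put
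\[
p=\max_{v\in S}\pi(v)\qquad\text{and}\qquad b=\max_{v\in S}\sum_{u\in V}\mu(u)\,g(u,v).
\]
Then
\[
\Pru{\mu^k}{\taucov^{(k)}<T}\leq\frac{2e\cdot kbp}{H_{|S|}}.
\]
\end{proposition}

\subsection{Proofs of Lower Bounds}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:green}]
Item (i) is trivial for $v=\partial$. For $v\in V$, symmetry and the Markov property at $\tau_u$
give $g(u,v)=g(v,u)=\Exu{v}{q^{\tau_u}}g(u,u)\leq g(u,u)$.

For Item (ii), let $D$ be the diagonal matrix with entries $\pi(v)$. The matrix
$A=D^{1/2}PD^{-1/2}$ is symmetric, with eigenvalues $\lambda\in[-1,1]$. So
$D^{1/2}gD^{1/2}=\sum_{t\geq 0}q^tA^t$ has eigenvalues $1/(1-q\lambda)\geq1/2$, and therefore
$B=g-\frac12D^{-1}$ is positive semidefinite. Since $B$ and $g$ agree off the diagonal,
\[
\sum_{j=1}^{r-1}g(u_j,u_{j+1})
\leq\sum_{j=1}^{r-1}\frac{B(u_j,u_j)+B(u_{j+1},u_{j+1})}{2}
\leq\sum_{j=1}^{r}B(u_j,u_j)
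=\sum_{j=1}^{r}\Bigl(g(u_j,u_j)-\frac{1}{2\pi(u_j)}\Bigr).
\]
As $g(u_r,\partial)=0$, this is the required inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chase}]
List $S$ in a uniformly random order, independent of the walks, and append $\partial$. Reveal the
first $T$ positions of each walk, one walk after another:
\[
X^{(1)}_0,\dots,X^{(1)}_{T-1},\quad X^{(2)}_0,\dots,X^{(2)}_{T-1},\quad\dots,\quad
X^{(k)}_0,\dots,X^{(k)}_{T-1}.
\]
At any moment, the \emph{target} is the first entry of the list that is not among the positions
revealed so far. For $0\leq t<T$, let $Y^{(i)}_t$ and $Y^{(i)}_{t+1}$ be the targets just before
and just after $X^{(i)}_t$ is revealed. Define the drops and their total by
\[
\Delta^{(i)}_t=g\bigl(X^{(i)}_t,Y^{(i)}_t\bigr)-g\bigl(X^{(i)}_t,Y^{(i)}_{t+1}\bigr),
\qquad Z=\sum_{i=1}^{k}\sum_{t=0}^{T-1}\Delta^{(i)}_t.
\]
The target changes only when $X^{(i)}_t=Y^{(i)}_t$, so every drop is non-negative by
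Lemma~\ref{lem:green}(i). We estimate $\Ex{Z}$ from both sides.

\medskip\noindent\textbf{Upper bound.}
Fix a walk and omit its index $i$. The target $Y_{t+1}$ differs from $X_t$, and it is determined
by the list, the earlier walks and $X_0,\dots,X_t$. So the Markov property and \eqref{eq:harm}
give $\Ex{g(X_t,Y_{t+1})}=q\,\Ex{g(X_{t+1},Y_{t+1})}$. Writing $a_t=q^t\,\Ex{g(X_t,Y_t)}$ for
$0\leq t\leq T$, we obtain $q^t\,\Ex{\Delta_t}=a_t-a_{t+1}$, and hence
\[
\frac1e\sum_{t=0}^{T-1}\Ex{\Delta_t}\leq\sum_{t=0}^{T-1}q^t\,\Ex{\Delta_t}=a_0-a_T
\leq\Ex{g(X_0,Y_0)}\leq b.
\]
The last step holds because $X_0$ has law $\mu$ and is independent of
$Y_0\in S\cup\{\partial\}$. Adding over the $k$ walks gives $\Ex{Z}\leq ekb$.

\medskip\noindent\textbf{Lower bound.}
Condition on any trajectories for which $\taucov^{(k)}<T$, so that only the list is random. Every
vertex gets revealed, so the successive targets are distinct vertices $u_1,\dots,u_r\in S$
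followed by $u_{r+1}=\partial$. By Lemma~\ref{lem:green}(ii),
\[
Z=\sum_{j=1}^{r}\bigl(g(u_j,u_j)-g(u_j,u_{j+1})\bigr)\geq\frac{r}{2p}.
\]
Label $S$ so that its vertices are first revealed in the order $v_{|S|},\dots,v_2,v_1$. This
labelling depends only on the trajectories. The vertex $v_j$ is one of the targets exactly when
it comes first among $v_1,\dots,v_j$ in the list, which has probability $1/j$. Thus $r$ has
conditional mean $H_{|S|}$. Since $Z\geq0$ for all other trajectories,
\[
\Ex{Z}\geq\frac{H_{|S|}}{2p}\cdot\Pru{\mu^k}{\taucov^{(k)}<T}.
\]
Comparing the two bounds finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:chase} with $\mu=\pi$ and $S=\{v:\pi(v)\leq2/n\}$. Then $p\leq2/n$,
and $b=T$ by \eqref{eq:mass}. Also $|S|\geq n/2$, so $H_{|S|}\geq\log(n/2+1)\geq\frac12\log n$.
The tail bound follows because $8e<22$. With $\theta=(n\log n)/(22k)$, it implies
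\begin{equation}\label{eq:sum}
\tcov^{(k)}(\pi)+1=\sum_{T=0}^{\infty}\Pru{\pi^k}{\taucov^{(k)}\geq T}
\geq\int_0^{\theta}\Bigl(1-\frac{x}{\theta}\Bigr)\,\mathrm{d}x=\frac{n\log n}{44k}.
\end{equation}
If $k\leq\frac1{88}n\log n$, the right-hand side is at least $2$, so subtracting $1$ loses at
most half of it.
\end{proof}

\section{Application to Other Start Distributions}\label{sec:any}

Stationarity of the start vertices was used only to evaluate $b$. On a graph, a different choice
of $S$ controls the product $bp$ for any initial distribution.

\begin{theorem}\label{thm:any}
Consider lazy or non-lazy simple random walks on a connected simple graph with $n\geq2$ vertices.
For any distribution $\mu$ on $V$ and any integers $k,T\geq1$,
\[
\Pru{\mu^k}{\taucov^{(k)}<T}\leq\frac{110\,kT}{n\log n}
\qquad\text{and}\qquad
\tcov^{(k)}(\mu)\geq\frac{n\log n}{220k}-1.
\]
In particular, for every vertex $x$ and every $k\geq1$, the expected cover time of $k$ walks all
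started at $x$ is at least $(n\log n)/(440k)$.
\end{theorem}

\begin{proof}
Let $f(v)=\sum_{u}\mu(u)g(u,v)$. By \eqref{eq:mass} and symmetry, $\sum_v\pi(v)f(v)=T$, so at
least $n/2$ vertices satisfy $\pi(v)f(v)\leq2T/n$. Group these vertices by the value of
$\lfloor\log_2d(v)\rfloor$, and let $S$ be a largest group. Every $v\in S$ has $p\leq2\pi(v)$,
and so $bp\leq4T/n$.

There are at most $1+\log_2n\leq2\sqrt n$ groups, so $|S|\geq\sqrt n/4$. As
$H_{|S|}\geq\max\{1,\log|S|\}$, we get $\log n\leq2\log4+2\log|S|\leq5H_{|S|}$.
Proposition~\ref{prop:chase} now gives the tail bound, because $40e<110$. Summing over $T$ as in
\eqref{eq:sum} gives the bound on the mean. Finally, if $\mu$ is a point mass then
$\taucov^{(k)}\geq1$, and hence $2\,\tcov^{(k)}(\mu)\geq\tcov^{(k)}(\mu)+1\geq(n\log n)/(220k)$.
\end{proof}

\section{Conclusion \& Open Problems}

By estimating one sum of Green function drops in two ways, we obtained the lower bound
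$\Omega((n/k)\log n)$ both for stationary walks and for walks with a common start vertex. The
argument leaves two natural questions unanswered.

The first concerns the constant. Discounting costs us a factor $e$, and the eigenvalue estimate a
factor $2$, so a better choice of $S$ alone cannot recover Feige's constant~\cite{Feige}. Does
every graph satisfy $\tcov^{(k)}(\pi)\geq(1-o(1))(n/k)\log n$ whenever $k=o(n\log n)$?

The second concerns the lower tail. Our bound is linear in $kT$, whereas Dubroff and
Kahn~\cite{DK} proved that, for any fixed $C$, a single walk covers a simple graph in $Cn$ steps
with probability $e^{-\Omega(n)}$. It would be interesting to know whether a variant of the chase
gives a short proof of an estimate of that strength.

\end{document}
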